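\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hu}{\mathfrak{u}}
\newcommand{\hv}{\mathfrak{v}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of an explicit polynomial bound on the Dehn function of Brady's group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kropholler, Llosa Isenrich and Soroko proved that Brady's finitely presented non-hyperbolic subgroup of a hyperbolic group has Dehn function at most $n^{96}$. We give a short proof of their theorem, which lowers the bound to $n^{26}$. A pigeonhole argument on hyperplanes replaces their case analysis of embedded rectangles, and a retraction of graphs replaces their surgery on van Kampen diagrams. We also recover the optimal $4$-point hyperbolicity constant of the cube complex underlying the example.
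\end{abstract}

\maketitle

\section{Introduction}

The Dehn function of a finitely presented group is linear exactly when the group is hyperbolic~\cite{Gro-87}. Hyperbolicity does not pass to finitely presented subgroups, so one may ask how large their Dehn functions are. The first numerical answer for a non-hyperbolic subgroup is due to Kropholler, Llosa Isenrich and Soroko~\cite[Theorem 1.1]{KLS-25}, who proved the following statement with exponent $96$. The purpose of this note is to give a simpler proof.

\begin{theorem}\label{thm:Main-Dehn}
There exist a hyperbolic group $G$ and a finitely presented subgroup $H\leq G$ such that $n^2\preccurlyeq \delta_H(n)\preccurlyeq n^{26}$.
\end{theorem}

As in~\cite{KLS-25}, we take for $G$ and $H$ the groups of Brady~\cite{Bra-99}, so that $G=\pi_1(X)$ for a finite non-positively curved cube complex $X$. Along the way we reprove the second main result of~\cite{KLS-25}.

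\begin{theorem}\label{thm:Main-constant}
The vertex set of the universal cover $\tX$, with the edge-path metric, satisfies the $4$-point condition with constant $4$, and with no smaller constant.
\end{theorem}

\subsection{Dehn functions of subgroups of hyperbolic groups}

Brady's group $H$ is the kernel of a homomorphism $G\to\Z$. It is finitely presented but not of type $F_3$, and it was the first finitely presented subgroup of a hyperbolic group shown not to be hyperbolic. Related examples are due to Lodha~\cite{Lod-18} and Kropholler~\cite{Kro-21}.

Gersten and Short~\cite{GerSho-02} showed that a finitely presented kernel of a map from a hyperbolic group onto $\Z$ satisfies a polynomial isoperimetric inequality, and Llosa Isenrich~\cite{Llo-24} extended this to abelian quotients. Neither result gives a numerical degree. To obtain one, the authors of~\cite{KLS-25} combined the strategy of Gersten and Short with the technique of pushing fillings from~\cite{ABDDY-13}, which builds on Bestvina--Brady Morse theory~\cite{BesBra-97}. Weis~\cite{Wei-26} has since developed a probabilistic form of pushing for homological filling functions.

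\subsection{Idea of proof of \texorpdfstring{Theorem~\ref{thm:Main-Dehn}}{Theorem 1.1}}

We keep the strategy of~\cite{GerSho-02,KLS-25}: fill a loop at logarithmic height, and then lower the filling one level at a time. The simplifications are in the three steps needed to make this quantitative.

The main one concerns the hyperbolicity constant. In~\cite{KLS-25} it is found by going through the ways of extending an embedded $(2\times2)$-square, and then applying a theorem on median graphs from~\cite{CDEHV-08}. We instead colour the hyperplanes of $\tX$ by the three coordinate directions. If two families of five hyperplanes cross each other, then each contains three hyperplanes of one colour. For the families that measure the $4$-point condition, this produces a $4$-cycle of the kind that Brady's construction forbids.

Second, we contract a loop by moving it across squares towards its base point. The $4$-point condition bounds the height of this contraction directly. There is no need to pass to thin triangles, which costs a factor of $4$ in~\cite{KLS-25}, or to build a filling of area $n\log n$.

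Third, we work in a slab made of whole squares in place of a level set. Lowering a filling then amounts to applying a retraction of $1$-skeleta, defined by spanning trees in the links. We neither slice cubes nor cut and paste diagrams.

Several ingredients are well known. Hyperbolicity of cube complexes was related to crossing families of hyperplanes by Hagen~\cite{Hag-14} and Genevois~\cite{Gen-19}, following~\cite{CDEHV-08}. Coordinate directions are used to prove hyperbolicity in~\cite{KroVig-18}, and the use of forbidden $4$-cycles in $X$ goes back to Brady. The halving argument in Lemma~\ref{lem:low-filling} is the usual proof of exponential divergence (compare~\cite[III.H.1.6]{BriHae-99}), and the contraction there is the usual one for median graphs (compare~\cite{Che-00}). Our contribution is the proof of Proposition~\ref{prop:crossing} and the way these pieces are assembled. No result of~\cite{KLS-25} or~\cite{GerSho-02} is used.

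\subsection{Structure}
Section~\ref{sec:Background} states the results that we quote. In Section~\ref{sec:fillings} we deduce Theorem~\ref{thm:Main-Dehn} from the upper bound in Theorem~\ref{thm:Main-constant}. Section~\ref{sec:constant}, which is independent of Section~\ref{sec:fillings}, proves Theorem~\ref{thm:Main-constant}.

\section{Background}\label{sec:Background}

\subsection{Dehn functions}

Let $\gamma$ be an edge loop in a $2$-complex $Z$. Its \emph{area} $\Area_Z(\gamma)$ is the least $N$ such that $\gamma$ is homotopic in $Z^{(1)}$, relative to its base point, to a product of $N$ conjugates of boundaries of $2$-cells. It is infinite if there is no such $N$. Let $\delta_Z(n)$ be the supremum of the areas of loops of length at most $n$.

We write $f\preccurlyeq g$ if $f(n)\leq Cg(Cn+C)+Cn+C$ for some $C>0$ and all $n$, and $f\asymp g$ if also $g\preccurlyeq f$. If a group $H$ acts freely, cellularly and cocompactly on a simply connected square complex $Z$, then $H$ is finitely presented and its Dehn function satisfies $\delta_H\asymp\delta_Z$; see~\cite{Bri-02}.

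\subsection{Hyperbolic spaces and groups}

In a metric space, put
\[
(x\cdot y)_p=\tfrac12\bigl(d(p,x)+d(p,y)-d(x,y)\bigr).
\]
The \emph{$4$-point condition with constant $\delta$} requires that, for all $p,x,y,z$,
\begin{equation}\label{eqn:4-point}
\min\{(x\cdot z)_p,\ (y\cdot z)_p\}\leq (x\cdot y)_p+\delta.
\end{equation}
We use two classical facts about groups. Hyperbolic groups are of type $F_3$~\cite[III.$\Gamma$.3]{BriHae-99}. A finitely presented group $H$ that is not hyperbolic satisfies $n^2\preccurlyeq\delta_H(n)$; this is Gromov's gap theorem~\cite[\S6.8]{Gro-87}, see also~\cite{Ols-91,Pap-96}.

\subsection{\texorpdfstring{${\rm CAT}(0)$}{CAT(0)} cube complexes}

On a ${\rm CAT}(0)$ cube complex, $d$ always denotes the edge-path metric on the vertices, and geodesics are edge paths. Each edge is dual to one hyperplane, and opposite sides of a square are dual to the same one. Two hyperplanes \emph{cross} if they are dual to adjacent sides of some square. The following facts are standard~\cite{Sag-95,Che-00,HagWis-08}.
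\begin{enumerate}[(H1)]
\item Every hyperplane has two sides. A geodesic from $x$ to $y$ crosses each hyperplane separating $x$ from $y$ once, and crosses no others.
\item Two hyperplanes cross if and only if each side of one shares a vertex with each side of the other.
\item Two edges at a common vertex that are dual to crossing hyperplanes span a square.
\item A family of pairwise non-crossing hyperplanes is the edge set of a \emph{dual tree}, whose vertices are the components of the complement of the family.
\end{enumerate}
By (H1), distinct edges at a vertex are dual to distinct hyperplanes, and the distances from a vertex to the two ends of an edge differ by exactly $1$. Moreover, $(x\cdot y)_p$ is the number of hyperplanes that separate $p$ from both $x$ and $y$.

\subsection{Brady's example}

Let $\Theta$ be the graph with vertices $0,1$ and four edges joining them, two oriented each way. The orientations define a map $\Theta\to\R/\Z$, and summing over the factors gives a map $\Theta^3\to\R/\Z$. Brady's complex $X$ is a finite non-positively curved cube complex which is a branched cover of $\Theta^3$, branched over the three graphs
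\[
L_1=\Theta\times\{0\}\times\{1\},\qquad
L_2=\{1\}\times\Theta\times\{0\},\qquad
L_3=\{0\}\times\{1\}\times\Theta.
\]
Each cube of $X$ maps isomorphically onto a cube of $\Theta^3$. Hence each vertex $w$ of $\tX$ has coordinates $\tau_1(w),\tau_2(w),\tau_3(w)\in\{0,1\}$, and each edge has a \emph{colour} $i\in\{1,2,3\}$, the index of the one coordinate that it changes. Opposite sides of a square have equal colours and adjacent sides have different colours. So hyperplanes are coloured too, and two hyperplanes of the same colour never cross.

Let $G=\pi_1(X)$, let $\phi\colon G\to\Z$ be induced by $X\to\Theta^3\to\R/\Z$, and let $H=\ker\phi$. The same map lifts to a \emph{height function} $h\colon\tX\to\R$ with $h(gx)=h(x)+\phi(g)$. It is affine on cubes, takes integer values at vertices, and changes by $1$ along each edge. The \emph{descending link} $\lk^{\downarrow}(w)$ is the part of $\lk(w)$ coming from the cubes whose highest vertex is $w$. The \emph{ascending link} is defined in the same way using lowest vertices.

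\begin{theorem}[{Brady~\cite{Bra-99}; see also~\cite[Section 3]{Kro-21}}]\label{thm:Brady}
The following hold.
\begin{enumerate}[\rm(B1)]
\item If a vertex of $\tX$ lies over $L_k$, then its link is a join $\Gamma\ast F$. Here $F$ consists of the four edges of colour $k$, and $\Gamma$ is a $5$-fold cover of the graph $K_{4,4}$ which contains no $4$-cycle.
\item Every ascending or descending link is the suspension of a $4$-cycle or of a $20$-cycle. In particular, it is a $2$-sphere with at most $40$ triangles.
\item The group $G$ is hyperbolic, and $H$ is finitely presented but not of type $F_3$.
\end{enumerate}
\end{theorem}

\section{A cubical version of the argument of Gersten and Short}\label{sec:fillings}

For an integer $r\geq1$, let the \emph{slab} $Z_r$ be the union of the vertices, edges and squares of $\tX$ on which $|h|\leq r$. The group $H$ acts freely on $Z_r$. The action is cocompact, because $\tX$ has finitely many $G$-orbits of cells, and two cells in one $G$-orbit at the same height lie in one $H$-orbit. We will bound the Dehn function of $Z_1$.

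\subsection{Fillings of logarithmic height}

The next lemma uses inequality~\eqref{eqn:4-point} with $\delta=4$, which is proved in Section~\ref{sec:constant}.

\begin{lemma}\label{lem:low-filling}
Let $\gamma$ be an edge loop of length $n\geq2$ in $Z_1$, and let $r=4\lceil\log_2n\rceil+1$. Then $\Area_{Z_r}(\gamma)\leq n^2$.
\end{lemma}

\begin{proof}
Let $x_0,x_1,\dots,x_n=x_0$ be the vertices of $\gamma$. Let $I$ be the set of vertices of $\tX$ that lie on a geodesic from $x_0$ to some $x_i$.

\smallskip
\noindent\emph{Step 1 ($I$ lies in $Z_r$).}
Let $p\in I$, so that $(x_0\cdot x_i)_p=0$ for some $1\leq i\leq n$. Cut the path $x_0,\dots,x_i$ at a middle vertex. By~\eqref{eqn:4-point}, for one of the two halves the Gromov product of the endpoints at $p$ is larger by at most $4$. Repeat with that half. After at most $\lceil\log_2n\rceil$ cuts we reach an edge with $(x_j\cdot x_{j+1})_p\leq4\lceil\log_2n\rceil$. This product equals the smaller of $d(p,x_j)$ and $d(p,x_{j+1})$. Since $|h|\leq 1$ on $\gamma$, we get $|h(p)|\leq r$.

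\smallskip
\noindent\emph{Step 2 ($\gamma$ contracts within $I$).}
Take any non-constant loop based at $x_0$ with vertices in $I$, and a vertex $v$ on it that is farthest from $x_0$. Its predecessor $a$ and successor $a'$ are both closer to $x_0$. If $a=a'$, delete the backtrack. Otherwise consider the hyperplanes dual to $[v,a]$ and $[v,a']$. Both separate $v$ from $x_0$, so $v,a,a',x_0$ lie in the four different intersections of their sides. By (H2) and (H3), there is a square with vertices $v,a,c,a'$. The vertex $c$ is two steps closer to $x_0$ than $v$ is, so it lies on a geodesic from $x_0$ to $v$, and hence in $I$. Replace $v$ by $c$.

Either move uses at most one square, which lies in $Z_r$ by Step 1. Either move also decreases the sum of the distances from $x_0$ to the vertices of the loop. For $\gamma$ this sum is at most $n^2$, so at most $n^2$ moves make $\gamma$ constant.
\end{proof}

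\subsection{Pushing fillings into a thinner slab}

\begin{lemma}\label{lem:push}
For $r\geq2$ there is a retraction $\rho\colon Z_r^{(1)}\to Z_{r-1}^{(1)}$, sending vertices to vertices and edges to edge paths, such that $\Area_{Z_{r-1}}(\rho(\partial\sigma))\leq60$ for every square $\sigma$ of $Z_r$. Consequently, every edge loop $\gamma$ in $Z_{r-1}$ satisfies
\[
\Area_{Z_{r-1}}(\gamma)\leq60\Area_{Z_r}(\gamma).
\]
\end{lemma}

\begin{proof}
A cell of $Z_r$ that is not in $Z_{r-1}$ has exactly one vertex $v$ of height $\pm r$. Indeed, its highest and lowest vertices are unique, and their heights differ by at most $2<2r$. So we can define $\rho$ separately around each such $v$. We treat the case $h(v)=r$; for $h(v)=-r$, use the ascending link.

Consider the cubes with highest vertex $v$, and let $\Sigma$ be the union of their faces that miss $v$. Heights on $\Sigma$ lie in $[r-3,r-1]$, so $\Sigma\subseteq Z_{r-1}$. The complex $\Sigma$ is a subdivision of $\lk^{\downarrow}(v)$. A vertex of the link corresponds to the lower end of an edge at $v$, an edge of the link to the two lower sides of a square, and a triangle to the three lower faces of a $3$-cube.

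Choose a spanning tree in the $1$-skeleton of $\lk^{\downarrow}(v)$, with root $b$. For a vertex $a$ of the link, let $t_a$ be the path in the tree from $b$ to $a$, viewed in $\Sigma$. Set $\rho(v)=b$ and $\rho([v,a])=t_a$.

Let $\sigma$ be a square of $Z_r$ with vertices $v,a,c,a'$. Then
\[
\rho(\partial\sigma)=t_a\cdot(a,c,a')\cdot t_{a'}^{-1}
\]
consists of one edge of the link, closed up through the tree. After cyclic reduction it is trivial or a simple cycle in the link. By (B2), such a cycle cuts the link into two discs, one of which has at most $20$ triangles. That disc consists of at most $60$ squares of $\Sigma$. This proves the first claim, since $\rho$ fixes the boundaries of the squares of $Z_{r-1}$.

For the second claim, write $\gamma$ as a product of $\Area_{Z_r}(\gamma)$ conjugates of boundaries of squares, and apply $\rho$, which fixes $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main-Dehn}]
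Any two vertices of $Z_1$ are joined by a path in some $Z_r$. Applying the retractions of Lemma~\ref{lem:push} to this path shows that $Z_1$ is connected. By Lemmas~\ref{lem:low-filling} and~\ref{lem:push}, and since $60<2^6$, an edge loop $\gamma$ of length $n\geq2$ in $Z_1$ satisfies
\[
\Area_{Z_1}(\gamma)\leq 60^{4\lceil\log_2n\rceil}\,n^2\leq 2^{24}\,n^{26}.
\]
Thus $Z_1$ is simply connected and $\delta_H\asymp\delta_{Z_1}\preccurlyeq n^{26}$. By (B3), $G$ is hyperbolic, while $H$ is not of type $F_3$ and so is not hyperbolic. The gap theorem gives $n^2\preccurlyeq\delta_H(n)$.
\end{proof}

\begin{remark}
Choosing the trees at random, in the spirit of~\cite{Wei-26}, improves the exponent to $18$. In the suspension of an $m$-cycle, where $m\in\{4,20\}$, take all edges at a uniformly random pole and one uniformly random edge at the other pole. An equatorial edge then closes up to a single triangle. An edge at a pole lies in the tree if that pole was chosen, which has probability $1/2$. Otherwise it closes up to a curve bounding $2\ell$ triangles, where $\ell$ is the distance from a fixed vertex of the $m$-cycle to a random one and has mean $m/4\leq5$. So each square costs at most $5$ triangles, or $15$ squares, on average. By linearity of expectation, for each given filling some choice of trees multiplies the area by at most $15<2^4$. Hence $\delta_H(n)\preccurlyeq n^{2+4\cdot4}=n^{18}$.
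\end{remark}

\section{The hyperbolicity constant}\label{sec:constant}

\subsection{Crossing families of hyperplanes}

Let $T_i$ be the tree dual to the hyperplanes of colour $i$, given by (H4), and let $\pi_i$ send each vertex of $\tX$ to the vertex of $T_i$ containing it. The coordinate $\tau_i$ changes exactly along the edges of colour $i$. It therefore induces a labelling of the vertices of $T_i$ by $0$ and $1$, in which adjacent vertices have different labels.

For vertices $p,x,y,z$ of $\tX$, let $\cW(py\,|\,xz)$ be the set of hyperplanes with $p,y$ on one side and $x,z$ on the other.

\begin{proposition}\label{prop:crossing}
At least one of the sets $U=\cW(py\,|\,xz)$ and $V=\cW(px\,|\,yz)$ has at most four elements.
\end{proposition}

\begin{proof}
Suppose that both have at least five elements. By (H2), applied to the vertices $p,x,y,z$, every hyperplane in $U$ crosses every hyperplane in $V$. So no colour occurs in both sets, and each set uses at most two colours. Hence $U$ contains three hyperplanes of some colour $i$, and $V$ contains three of some colour $j\neq i$. Let $k$ be the third colour. There are $\epsilon_i,\epsilon_j\in\{0,1\}$ such that a vertex lies over $L_k$ exactly when $\tau_i=\epsilon_i$ and $\tau_j=\epsilon_j$.

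The hyperplanes of colour $i$ in $U$ are the edges of $T_i$ common to the four segments joining $\pi_i(p)$ or $\pi_i(y)$ to $\pi_i(x)$ or $\pi_i(z)$. They therefore form a segment, of length at least three. It has two adjacent interior vertices, and one of them, $A$, has label $\epsilon_i$. Let $\hu,\hu'\in U$ be the two edges of the segment at $A$. In the same way we find a vertex $B$ of $T_j$ with label $\epsilon_j$, and two distinct edges $\hv,\hv'\in V$ at $B$.

Take a square in which $\hu$ crosses $\hv$. Under $(\pi_i,\pi_j)$ its corners map to the four pairs consisting of an end of $\hu$ and an end of $\hv$, so some corner $w$ maps to $(A,B)$. Likewise, a square in which $\hu'$ crosses $\hv'$ has a corner $w'$ that maps to $(A,B)$. No hyperplane of colour $i$ or $j$ separates $w$ from $w'$. So a geodesic from $w'$ to $w$ has only edges of colour $k$, and all its vertices lie over $L_k$.

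By the join structure in (B1), at each of these vertices every edge of colour $k$ spans a square with every edge of colour $i$ or $j$. We can thus slide the edges at $w'$ dual to $\hu'$ and $\hv'$ along the geodesic, one square at a time, until they reach $w$. Now $w$ has four edges dual to $\hu,\hv,\hu',\hv'$. By (H3) they form a $4$-cycle in $\lk(w)=\Gamma\ast F$. None of them has colour $k$, so this cycle lies in $\Gamma$, contradicting (B1).
\end{proof}

\subsection{The optimal constant}

\begin{proof}[Proof of Theorem~\ref{thm:Main-constant}]
A hyperplane separating $p$ from both $x$ and $z$ either separates $p$ from $y$ as well, or belongs to $\cW(py\,|\,xz)$. This and the symmetric observation give
\[
(x\cdot z)_p\leq(x\cdot y)_p+|\cW(py\,|\,xz)|,\qquad
(y\cdot z)_p\leq(x\cdot y)_p+|\cW(px\,|\,yz)|.
\]
By Proposition~\ref{prop:crossing}, inequality~\eqref{eqn:4-point} holds with $\delta=4$. This is all that Section~\ref{sec:fillings} uses.

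To see that $4$ is optimal, let $w$ be a vertex over $L_1$, with link $\Gamma\ast F$. Choose two disjoint edges of $\Gamma$, and let $p$ and $x$ be the corners opposite $w$ in the corresponding squares. Exactly four hyperplanes separate $p$ from $x$, and none has colour $1$. Next choose a path from $w$ made of four edges of colour $1$, without backtracking. Its image in $T_1$ does not backtrack either, so it crosses four distinct hyperplanes. By (B1), we can slide both squares along this path through $3$-cubes, carrying $p$ to a vertex $y$ and $x$ to a vertex $z$. Counting hyperplanes gives
\[
d(p,x)=d(y,z)=d(p,y)=d(x,z)=4,\qquad d(p,z)=d(x,y)=8.
\]
Hence $(x\cdot y)_p=0$ and $(x\cdot z)_p=(y\cdot z)_p=4$, so~\eqref{eqn:4-point} fails for every $\delta<4$.
\end{proof}

\frenchspacing
\end{document}
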